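\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{hyperref}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
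\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title[Projectively flat log smooth pairs: a short proof]{A short proof of the classification of\\ projectively flat log smooth pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Druel classified, up to a finite cover, the projective log smooth pairs whose normalized logarithmic tangent bundle is numerically flat. We give a short proof of his theorem. The logarithmic tangent bundle of such a pair has a natural flat logarithmic connection with scalar residues. We show that a boundary component with nonzero residue is a projective space meeting no other component, and we obtain the cover from the monodromy. The argument uses no Mori theory and no abundance. We also deduce the version of the theorem for varieties of klt type.
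\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\ge 2$, and let $D$ be a simple normal crossing divisor on $X$. The \emph{normalized logarithmic tangent bundle} of $(X,D)$ is $\mathrm{S}^nT_X(-\log D)\otimes\sO_X(K_X+D)$. There are two basic situations in which it is numerically flat. In the first, $T_X(-\log D)$ is itself numerically flat; such pairs are toric bundles over \'etale quotients of abelian varieties \cite{DLB}. In the second, $X=\bP^n$ and $D$ is a hyperplane. Further examples arise by blowing up a point outside $D$ and adding the exceptional divisor to the boundary. Druel proved that, up to a finite cover, there are no others.

\begin{thm}[{\cite[Theorem 1.1]{Dru21}}]\label{thm:intro}
Let $(X,D)$ be a projective log smooth pair of dimension $n\ge 2$ whose normalized logarithmic tangent bundle is numerically flat. Then there are a finite cover $\gamma\colon Y\to X$ with $Y$ smooth, a projective log smooth pair $(Z,B)$, and a morphism $\beta\colon Y\to Z$ which is the blow-up of a finite subset of $Z\setminus B$, such that $\gamma^{-1}(D)=\beta^{-1}(B)\sqcup\Exc\beta$ and one of the following holds.
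\begin{enumerate}
\item The bundle $T_Z(-\log B)$ is numerically flat, and $\gamma$ is \'etale on $Y\setminus\Exc\beta$.
\item The pair $(Z,B)$ is $\bP^n$ with a hyperplane, and $\gamma$ is \'etale on $Y\setminus\gamma^{-1}(D)$.
\end{enumerate}
\end{thm}

The purpose of this article is to give a short proof of Theorem \ref{thm:intro}. We also prove the more general statement \cite[Theorem 7.1]{Dru21}, in which $X\setminus D$ may be singular (Theorem \ref{thm:klt}).

\begin{rem}
In the arXiv version of \cite{Dru21} the twist is printed as $\sO_X(-(K_X+D))$. Our proof covers both signs. It uses only that $\End T_X(-\log D)$ is numerically flat, and this follows whatever the twist is (Lemma \ref{lem:end}).
\end{rem}

\subsection*{Previous results}
The case $D=0$ is due to Jahnke and Radloff \cite{JR}, and was extended to klt varieties by Greb, Kebekus and Peternell \cite{GKP21}. Iwai \cite{Iwai} treated pairs with $-(K_X+D)$ nef. The proof in \cite{Dru21} runs a minimal model program, establishes abundance by means of a Shafarevich map, and rules out positive Kodaira dimension with the Miyaoka--Yau and Arakelov inequalities.

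The closest work to ours is Druel's recent preprint \cite{Dru26}. Its Theorem 1.4 implies that a projectively flat tangent bundle of rank at least two has a holomorphic connection. Druel notes that this simplifies \cite{JR} and \cite{GKP21}, and he extends their conclusion to compact K\"ahler klt varieties \cite[Theorem 1.2 and Remark 1.5]{Dru26}. We therefore claim nothing new when $D=0$, and Lemma \ref{lem:connection} below is a logarithmic counterpart of his theorem.

The results announced in \cite{Dru26} involve no boundary. When there is one, the connection has poles, and its existence shows only that $K_X+D$ is cohomologous to some combination of the components of $D$. In a special case this relation already appears in \cite[Lemma 6.1]{Dru21}, at the start of the proof of abundance. Our main contribution is Proposition \ref{prop:residue}, which determines the residues for a suitable choice of connection. It makes all the steps of \cite{Dru21} listed above unnecessary, and it also replaces the study of the boundary in \cite[Sections 3 and 4]{Dru21}.

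\subsection*{Outline of the proof}
Set $\sT:=T_X(-\log D)$. The numerically flat bundle $\End\sT$ has a flat connection for which all holomorphic sections are horizontal, even after restriction to a submanifold. Since $n\ge 2$, this connection is induced by a unique logarithmic connection $\nabla$ on $\sT$ with trace-free torsion. The connection $\nabla$ is flat, and its residue along a component $S$ of $D$ is a scalar $\lambda$.

Let $\xi$ be the Euler section of $\sT|_S$, and consider the endomorphism $A(v)=\nabla_v\xi$ of $\sT|_S$. The torsion condition gives $\tr A=n\lambda$. Horizontality of $A$ gives $A^2=\lambda A$. So if $\lambda\neq0$, then $A=\lambda\,\id$. It follows that $S$ meets no other component, and that the line spanned by $\xi$ defines an isomorphism $S\cong\bP^{n-1}$.

If such a component has normal bundle $\sO(d)$, then $\lambda=-1/d$, so the monodromy of $\nabla$ around it has order $|d|$. A finite quotient of the monodromy group then gives a cover on which all these normal bundles become $\sO(\pm1)$. We blow down the negative ones. If a positive one remains, we are in case (2), and otherwise we are in case (1).

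Apart from classical results, the only input is the description of numerically flat bundles by Demailly, Peternell and Schneider \cite{DPS}.

\subsection*{Structure of the paper}
Section \ref{sec:facts} collects standard material. The connection is constructed in Section \ref{sec:connection}, and its residues are computed in Section \ref{sec:residues}. Theorem \ref{thm:intro} is proved in Section \ref{sec:proof}. In Section \ref{sec:klt} we reduce the singular case to the smooth one.

\section{Notation, conventions and standard facts}\label{sec:facts}

\subsection{Conventions}
We work over $\bC$. Manifolds and covers are connected. A \emph{log smooth pair} consists of a smooth variety and a reduced simple normal crossing divisor. A morphism is \emph{quasi-\'etale} if it is quasi-finite and \'etale in codimension one. We write $\End$ and $\Hom$ for the sheaves of endomorphisms and homomorphisms, and $\equiv$ for numerical equivalence.

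\subsection{Numerically flat bundles}
A vector bundle on a projective variety is \emph{numerically flat} if it and its dual are nef. This property is preserved by pull-backs and tensor products, and it can be checked after pulling back by a surjective morphism. A bundle is nef if one of its positive symmetric powers is nef. See \cite[Chapter 6]{Laz}.

\begin{lemma}\label{lem:end}
Let $\sE$ be a vector bundle of rank $n$ on a projective variety.
\begin{enumerate}
\item If $\mathrm{S}^n\sE\otimes\sL$ is numerically flat for some line bundle $\sL$, then so is $\End\sE$.
\item If $\End\sE$ is numerically flat and $c_1(\sE)\equiv0$, then $\sE$ is numerically flat.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may pull back to a smooth curve and, after a finite cover, assume that $\sL=\sM^{\otimes n}$. Then $\sE\otimes\sM$ is numerically flat, and so is $\End(\sE\otimes\sM)=\End\sE$. For (2), the bundle $\mathrm{S}^n\sE\otimes\det\sE^*$ is a quotient of $(\End\sE)^{\otimes n}$, hence nef. So $\sE$ is nef, and the same argument applies to $\sE^*$.
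\end{proof}

The next result is due to Simpson \cite[Section 3]{Sim}. As we need this precise form, we include a direct proof, along the lines of \cite{Cao} and \cite{Deng}.

\begin{thm}\label{thm:simpson}
A numerically flat bundle $\sF$ on a projective manifold $X$ has a flat holomorphic connection with the following property. For every morphism $f\colon S\to X$ from a projective manifold and all $p,q\ge0$, every global holomorphic section of $f^*(\sF^{\otimes p}\otimes(\sF^*)^{\otimes q})$ is horizontal.
\end{thm}

\begin{proof}
By \cite[Theorem 1.18]{DPS}, $\sF$ has a filtration by subbundles with unitary flat quotients $G_1,\dots,G_m$. Let $\partial+\dbar$ be the unitary flat connection on $\bigoplus G_k$. A $C^\infty$ splitting of the filtration identifies $\sF$ with $\bigoplus G_k$, and the holomorphic structure of $\sF$ becomes $\dbar_\sF=\dbar+\eta$. Here $\eta=(\eta_{kl})_{k<l}$ is a strictly upper triangular matrix of $(0,1)$-forms.

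Call the splitting \emph{good} if $\partial\eta=0$. In that case $\partial$ anticommutes with $\dbar_\sF$ and $\partial^2=0$, so $\partial$ is a flat holomorphic connection on $\sF$. A good splitting induces good splittings of pull-backs, duals and tensor products, compatibly with the connections. It therefore suffices to prove that holomorphic sections are horizontal for a good splitting, and that good splittings exist. We use the $\partial\dbar$-lemma for unitary flat bundles: a $\dbar$-closed form $\partial\omega$ of type $(1,j)$ equals $\partial\dbar u$ for some $u$, and so vanishes if $j=0$.

Let $s=(s_k)$ be a holomorphic section, so that $\dbar s_k=-\sum_{l>k}\eta_{kl}s_l$. If the splitting is good and $\partial s_l=0$ for all $l>k$, then $\partial\dbar s_k=0$, and hence $\partial s_k=0$. By descending induction, $\partial s=0$.

For existence, we may assume by induction on $m$ that $\sF':=\ker(\sF\to G_m)$ has a good splitting. The last column $b=(b_k)_{k<m}$ of $\eta$ is a $\dbar_\sH$-closed form with values in $\sH:=\Hom(G_m,\sF')$. By changing the splitting of $\sF\to G_m$ we can add to $b$ any $\dbar_\sH$-exact form. Suppose that $\partial b_l=0$ for all $l>k$. Then $\dbar b_k=-\sum_{k<l<m}\eta_{kl}\wedge b_l$ is $\partial$-closed, so $\partial b_k=\partial\dbar u$ for a smooth section $u$ of $\Hom(G_m,G_k)$. Replacing $b$ by $b-\dbar_\sH u$ makes $b_k$ $\partial$-closed and does not change $b_l$ for $l>k$. By descending induction we reach $\partial b=0$.
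\end{proof}

\subsection{Holomorphic forms}

\begin{lemma}\label{lem:exact}
A holomorphic $2$-form on a projective manifold $X$ which is exact on a dense Zariski open set $U$ is zero.
\end{lemma}

\begin{proof}
The kernel of $H^2(X,\bC)\to H^2(U,\bC)$ is spanned by the classes of the prime divisors in $X\setminus U$. So the class of the form has both type $(2,0)$ and type $(1,1)$, and the form vanishes by Hodge theory.
\end{proof}

\subsection{Blow-ups}
For $r\ge1$, a point \emph{of type} $\frac1r(1,\dots,1)$ is one analytically isomorphic to the origin of $\bC^n/\mu_r$, where the group $\mu_r$ of $r$-th roots of unity acts by homotheties. The blow-up of such a point is smooth, with exceptional divisor $\bP^{n-1}$ and normal bundle $\sO(-r)$. The following computation is a variant of those in \cite[Section 2]{Dru21}.

\begin{lemma}\label{lem:blowup}
Let $n\ge2$, and let $\pi\colon\wt X\to X$ be the blow-up of finitely many points of $X\setminus D$, each of type $\frac1r(1,\dots,1)$ for some $r\ge1$. Assume that $(X,D)$ is log smooth away from these points, and set $\wt D:=\pi^{-1}(D)+\Exc\pi$. Then $\End T_X(-\log D)$ is locally free, and its pull-back is $\End T_{\wt X}(-\log\wt D)$.
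\end{lemma}

\begin{proof}
On $\bC^n/\mu_r$, the reflexive sheaf $\End T_X$ is free with basis the invariant tensors $\partial_{x_j}\otimes dx_k$. A standard chart of the blow-up has coordinates $t=x_1^r$ and $y_j=x_j/x_1$ for $j\ge2$. The vector fields
\[
x_1\partial_{x_1}=rt\,\partial_t-\textstyle\sum_{j\ge2}y_j\partial_{y_j},\qquad x_1\partial_{x_j}=\partial_{y_j}\quad(j\ge2)
\]
form a frame of $T_{\wt X}(-\log\wt D)$ on this chart. The $\partial_{x_j}\otimes dx_k$ are the elementary matrices in that frame.
\end{proof}

\begin{fact}[Castelnuovo--Kodaira \cite{Kod}]\label{fact:contraction}
In a projective manifold of dimension $n\ge2$, a divisor isomorphic to $\bP^{n-1}$ with normal bundle $\sO(-1)$ is the exceptional divisor of the blow-up of a point on a projective manifold.
\end{fact}

\subsection{Linear groups}

\begin{fact}[Malcev \cite{Mal}]\label{fact:malcev}
A finitely generated subgroup $\Gamma$ of $\mathrm{GL}_N(\bC)$ is residually finite: every finite subset of $\Gamma$ maps injectively to some finite quotient of $\Gamma$.
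\end{fact}

\section{Preparation for the proof of Theorem \ref{thm:intro}: the connection}\label{sec:connection}

Let $M$ be a complex manifold of dimension $n\ge2$, and let $D=\sum D_i$ be a simple normal crossing divisor with compact components. Set $\sT:=T_M(-\log D)$ and $\sA:=\End\sT$. We call a flat holomorphic connection on $\sA$ \emph{multiplicative} if it satisfies the Leibniz rule for the composition of endomorphisms.

Fix such a connection. A local frame $(e_1,\dots,e_n)$ of $\sT$ is \emph{adapted} if the horizontal sections of $\sA$ are those with constant matrix in this frame. Adapted frames exist near every point. Indeed, the germs of horizontal sections form an algebra isomorphic to $\mathrm{M}_n(\bC)$. If $\epsilon_{kl}$ are its elementary matrices, take a local generator $e_1$ of the image of $\epsilon_{11}$ and set $e_k:=\epsilon_{k1}e_1$.

A logarithmic connection $\nabla\colon\sT\to\Omega^1_M(\log D)\otimes\sT$ defines a derivative $\nabla_u$ for every local section $u$ of $\sT$. Since $\sT$ is closed under the Lie bracket, $\nabla$ has a torsion
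\[
\tau(u,v):=\nabla_uv-\nabla_vu-[u,v],
\]
which is an $\sO_M$-bilinear map $\sT\times\sT\to\sT$. We single out a connection by normalizing its torsion, as is classical in the theory of $G$-structures.

\begin{lemma}\label{lem:connection}
There is a unique logarithmic connection $\nabla$ on $\sT$ which induces the given connection on $\sA$ and satisfies $\tr\tau(u,\cdot)=0$ for all $u$. There are constants $\lambda_i\in\bC$ such that, in any adapted frame,
\begin{equation}\label{eq:local}
\nabla e_k=\alpha\otimes e_k\quad(1\le k\le n),\qquad \alpha=\sum\lambda_i\frac{dz_i}{z_i}+(\text{holomorphic $1$-form}),
\end{equation}
where $z_i$ is a local equation of $D_i$. The curvature of $\nabla$ is $\Theta\otimes\id$, where $\Theta$ is a holomorphic $2$-form on $M$. This form is exact on any open subset of $M\setminus D$ on which $\det\sT$ is trivial.
\end{lemma}

\begin{proof}
The centre of $\sA$ is $\sO_M$. So, in an adapted frame, the logarithmic connections inducing the given one on $\sA$ are the connections $\nabla^\alpha$ defined by $\nabla^\alpha e_k=\alpha\otimes e_k$, where $\alpha$ is any logarithmic $1$-form. Their torsions satisfy $\tau^\alpha(u,v)=\tau^0(u,v)+\alpha(u)v-\alpha(v)u$, whence
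\[
\tr\tau^\alpha(u,\cdot)=\tr\tau^0(u,\cdot)+(n-1)\alpha(u).
\]
As $n\ge2$, exactly one $\alpha$ makes this trace vanish. By uniqueness, these local connections glue.

The residue of $\nabla$ along $D_i$ is multiplication by a holomorphic function on $D_i$, which is constant since $D_i$ is compact. This gives \eqref{eq:local}. The curvature is then $d\alpha\otimes\id$, and $d\alpha$ is holomorphic. Finally, if $s$ trivializes $\det\sT$ on an open subset of $M\setminus D$ and $\nabla s=\sigma\otimes s$, then $n\Theta=d\sigma$ there.
\end{proof}

Until the end of Section \ref{sec:proof} we work in the following situation.

\begin{setup}\label{setup}
Let $(X,D=\sum D_i)$ be a projective log smooth pair of dimension $n\ge2$. Set $\sT:=T_X(-\log D)$, and assume that $\sA:=\End\sT$ is numerically flat. Equip $\sA$ with the connection of Theorem \ref{thm:simpson}. The composition $\sA\otimes\sA\to\sA$ is a holomorphic section of $\sA\otimes(\sA^*)^{\otimes2}$. It is therefore horizontal, which means that the connection is multiplicative. Let $\nabla$ and the $\lambda_i$ be given by Lemma \ref{lem:connection}.
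\end{setup}

\begin{cor}\label{cor:flat}
In Setup \ref{setup}, the connection $\nabla$ is flat, and $[K_X+D]=n\sum\lambda_i[D_i]$ in $H^2(X,\bC)$.
\end{cor}

\begin{proof}
Lemma \ref{lem:exact} gives $\Theta=0$. Let $s$ be a nonzero rational section of $\det\sT=\sO_X(-K_X-D)$. By \eqref{eq:local}, $\nabla s/s$ is a closed logarithmic $1$-form with residue divisor $\operatorname{div}(s)+n\sum\lambda_iD_i$. By the residue theorem, this divisor is cohomologous to zero.
\end{proof}

\section{Preparation for the proof of Theorem \ref{thm:intro}: the residues}\label{sec:residues}

The following proposition is the heart of the proof.

\begin{prop}\label{prop:residue}
In Setup \ref{setup}, suppose that $\lambda_i\neq0$. Then $D_i$ is a connected component of $D$, and $D_i\cong\bP^{n-1}$.
\end{prop}

\begin{proof}
Write $S:=D_i$, $\lambda:=\lambda_i$ and $\sV:=\sT|_S$. Logarithmic vector fields are tangent to $S$, so there is a natural map $\sV\to T_S$, which we denote by $v\mapsto\bar v$. Let $\xi$ be the nowhere vanishing section of $\sV$ dual to the residue map $\Omega^1_X(\log D)|_S\to\sO_S$. In local coordinates $z_1,\dots,z_n$ in which $D=\{z_1\cdots z_m=0\}$ and $S=\{z_1=0\}$, it is the restriction of $z_1\partial_{z_1}$. In particular $\bar\xi=0$.

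For local sections $v$ and $w=\sum f_ke_k$ of $\sV$, where $(e_k)$ is an adapted frame, the derivative
\begin{equation}\label{eq:restricted}
\nabla_vw=\sum\bar v(f_k)e_k+\alpha(v)w
\end{equation}
is the restriction to $S$ of the derivative computed with any extensions of $v$ and $w$. It is thus well defined.

\medskip\noindent\emph{Step 1. We have $\nabla_v\xi=\lambda v$ for every $v$.}
The formula $A(v):=\nabla_v\xi$ defines a global holomorphic endomorphism of $\sV$. Since $\bar\xi=0$ and $\alpha(\xi)=\lambda$, equation \eqref{eq:restricted} gives $\nabla_\xi w=\lambda w$ for every $w$. The field $z_1\partial_{z_1}$ commutes with the coordinate frame of $\sT$, so $[z_1\partial_{z_1},\sT]\subset z_1\sT$. Hence $\tau(\xi,\cdot)=\lambda\,\id-A$ on $S$. The trace of the left-hand side is zero, so
\[
\tr A=n\lambda.
\]
By Theorem \ref{thm:simpson}, $A$ is horizontal. It has constant matrix in adapted frames, and therefore commutes with every $\nabla_v$. Applying $\nabla_v$ to the identity $A\xi=\nabla_\xi\xi=\lambda\xi$, we get
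\[
A^2v=\lambda Av.
\]
Thus $A/\lambda$ is a projector of trace $n$ on a bundle of rank $n$, and so it is the identity.

\medskip\noindent\emph{Step 2. The divisor $S$ meets no other component of $D$.}
Suppose that another component $D_j=\{z_2=0\}$ passes through $x\in S$, and take $v=z_2\partial_{z_2}$. At $x$ we have $\bar v=0$ and $\alpha(v)=\lambda_j$. So \eqref{eq:restricted} and Step 1 give $\lambda v=\lambda_j\xi$ at $x$. This is impossible, since $\xi$ and $v$ are part of a frame of $\sV$. As a consequence, the sequence
\[
0\to\sO_S\,\xi\to\sV\to T_S\to0
\]
is exact.

\medskip\noindent\emph{Step 3. Every finite \'etale cover $g\colon S'\to S$ has degree one.}
Let $\omega$ be a holomorphic $p$-form on $S'$ with $p\ge1$. By Step 2, we can regard $\omega$ as a section of $g^*(\sV^*)^{\otimes p}$. Then $\omega\otimes\xi^{\otimes p}$ is a holomorphic section of $g^*\sA^{\otimes p}$, and it is horizontal by Theorem \ref{thm:simpson}. Identify $S'$ locally with $S$, and extend $\nabla_v$ to tensors by the Leibniz rule. By Step 1,
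\[
0=\nabla_v\omega\otimes\xi^{\otimes p}+\lambda\,\omega\otimes\sum_{k=1}^p\xi^{\otimes(k-1)}\otimes v\otimes\xi^{\otimes(p-k)}.
\]
At any given point, choose $v$ not proportional to $\xi$. The last sum and $\xi^{\otimes p}$ are then linearly independent, so $\omega$ vanishes at that point. Thus $H^0(S',\Omega^p_{S'})=0$ for all $p\ge1$.

We conclude by the classical argument of Serre \cite{Ser} and Kobayashi \cite{Kob}. By Hodge symmetry $\chi(\sO_{S'})=1$, and likewise $\chi(\sO_S)=1$. By Riemann--Roch, $\chi(\sO_{S'})=\deg g\cdot\chi(\sO_S)$. Hence $\deg g=1$.

\medskip\noindent\emph{Step 4. We have $S\cong\bP^{n-1}$.}
By Step 3, $\pi_1(S)$ has no nontrivial finite quotient. By Fact \ref{fact:malcev}, the flat bundle $\sA|_S$ has trivial monodromy, so its global horizontal sections form an algebra isomorphic to $\mathrm{M}_n(\bC)$. Fix such an isomorphism, and consider the adapted frames $(e_k)$ in which it is the map sending an endomorphism to its matrix. On $S$, two such frames differ by a scalar function. Writing $\xi=\sum f_ke_k$, we thus obtain a holomorphic map
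\[
\varphi:=[f_1:\dots:f_n]\colon S\to\bP^{n-1}.
\]
Suppose that $d\varphi(\bar v)=0$ at some point. Then $\sum\bar v(f_k)e_k$ is a multiple of $\xi$ at that point. By \eqref{eq:restricted} and Step 1, so is $\lambda v$, and hence $\bar v=0$. As $\sV\to T_S$ is surjective, $\varphi$ is a local biholomorphism. Since $S$ is compact and $\bP^{n-1}$ is simply connected, $\varphi$ is an isomorphism.
\end{proof}

Let $E$ be the union of the connected components of $D$ that are isomorphic to $\bP^{n-1}$. For $D_i\subset E$, let $\sO(d_i)$ be the normal bundle of $D_i$.

\begin{cor}\label{cor:residue}
If $D_i\not\subset E$, then $\lambda_i=0$. If $D_i\subset E$, then $d_i\neq0$ and $\lambda_i=-1/d_i$.
\end{cor}

\begin{proof}
The first assertion is Proposition \ref{prop:residue}. If $D_i\subset E$, then $(K_X+D)|_{D_i}=K_{D_i}$. Evaluating the formula of Corollary \ref{cor:flat} on a line in $D_i$ gives $-n=n\lambda_id_i$.
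\end{proof}

\begin{rem}
The choice of connection on $\sA$ matters. Let $C$ be an elliptic curve with flat coordinate $t$, and take $X=\bP^1\times C$ and $D=\{0,\infty\}\times C$. Consider the flat connection $\nabla'$ on $\sT$ given by $\nabla'(z\partial_z)=dt\otimes\partial_t$ and $\nabla'\partial_t=0$. Lemma \ref{lem:connection}, applied to the connection that $\nabla'$ induces on $\sA$, produces $\nabla'+dz/z$. This has nonzero residues along two elliptic curves.
\end{rem}

\section{Proof of Theorem \ref{thm:intro}}\label{sec:proof}

We recognize projective space by a standard argument.

\begin{lemma}\label{lem:Pn}
Let $Z$ be a projective manifold of dimension $n\ge2$, and let $H\subset Z$ be a divisor isomorphic to $\bP^{n-1}$ with normal bundle $\sO(1)$. Suppose that $K_Z+(n+1)H+G\equiv0$ for an effective divisor $G$. Then $G=0$, $Z\cong\bP^n$, and $H$ is a hyperplane.
\end{lemma}

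\begin{proof}
A holomorphic $1$-form on $Z$ vanishing to order exactly $k\ge0$ along $H$ would give a nonzero section of $\Omega^1_Z|_H(-k)$. This bundle is an extension of $\Omega^1_H(-k)$ by $\sO_H(-k-1)$, so it has no nonzero section. Hence $H^0(Z,\Omega^1_Z)=0$, and $H^1(Z,\sO_Z)=0$ by Hodge symmetry.

It follows that $H^0(Z,\sO_Z(H))\to H^0(H,\sO_H(1))$ is surjective, with one-dimensional kernel. So $|H|$ is base point free and defines a morphism $\psi\colon Z\to\bP^n$, which is birational since $H^n=1$. Its ramification divisor $R$ is effective and satisfies $K_Z\sim-(n+1)H+R$. Thus $R+G\equiv0$, and so $R=G=0$. Then $\psi$ is \'etale, hence an isomorphism.
\end{proof}

By Lemma \ref{lem:end}(1), Theorem \ref{thm:intro} follows from the next statement.

\begin{thm}\label{thm:main}
In Setup \ref{setup}, let $E^-$ be the union of the $D_i\subset E$ with $d_i<0$. Then the conclusion of Theorem \ref{thm:intro} holds with $\gamma$ \'etale over $X\setminus E$ and $\Exc\beta=\gamma^{-1}(E^-)$.
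\end{thm}

\begin{proof}
\emph{Step 1. The cover.}
By Corollaries \ref{cor:flat} and \ref{cor:residue}, $\nabla$ is a flat holomorphic connection on $\sT|_{X\setminus E}$. Let $\Gamma\subset\mathrm{GL}_n(\bC)$ be its monodromy group, which is finitely generated. By \eqref{eq:local}, a small loop around $D_i\subset E$ acts by the scalar $\exp(2\pi\sqrt{-1}/d_i)$, which has order $|d_i|$. By Fact \ref{fact:malcev}, these scalars keep their orders in some finite quotient of $\Gamma$.

This quotient defines a finite \'etale Galois cover of $X\setminus E$. Let $\gamma\colon Y\to X$ be the normalization of $X$ in it. Since $E$ is smooth, $\gamma$ is given near each point over $D_i\subset E$ by
\[
(w,z_2,\dots,z_n)\mapsto(w^{|d_i|},z_2,\dots,z_n).
\]
So $(Y,D_Y:=\gamma^{-1}(D))$ is a projective log smooth pair, and $T_Y(-\log D_Y)=\gamma^*\sT$.

Each component of $\gamma^{-1}(D_i)$ is \'etale over $D_i\cong\bP^{n-1}$. It is therefore isomorphic to $\bP^{n-1}$, with normal bundle $\sO(d_i/|d_i|)$. Write $\gamma^{-1}(E)=F^+\sqcup F^-$ according to the sign of the normal bundle, so that $F^-=\gamma^{-1}(E^-)$. Corollaries \ref{cor:flat} and \ref{cor:residue} give
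\begin{equation}\label{eq:KY}
K_Y+D_Y\equiv-n\sum_{D_i\subset E}\frac{1}{d_i}\gamma^*D_i=n(F^--F^+).
\end{equation}

\medskip\noindent\emph{Step 2. The contraction.}
By Fact \ref{fact:contraction}, $F^-$ is the exceptional divisor of the blow-up $\beta\colon Y\to Z$ of finitely many points on a projective manifold. Set $B:=\beta_*D_Y$ and $H:=\beta_*F^+\le B$. As $F^-$ is a union of connected components of $D_Y$, the pair $(Z,B)$ is log smooth and $D_Y=\beta^{-1}(B)\sqcup\Exc\beta$. We have $K_Y+D_Y=\beta^*(K_Z+B)+nF^-$, so \eqref{eq:KY} becomes
\begin{equation}\label{eq:KZ}
K_Z+B+nH\equiv0.
\end{equation}

\medskip\noindent\emph{Step 3. The two cases.}
Suppose first that $H=0$. Then $E=E^-$, so $\gamma$ is \'etale on $Y\setminus\Exc\beta$. By Lemma \ref{lem:blowup}, $\beta^*\End T_Z(-\log B)\cong\gamma^*\sA$, and hence $\End T_Z(-\log B)$ is numerically flat. By \eqref{eq:KZ} and Lemma \ref{lem:end}(2), so is $T_Z(-\log B)$. This is case (1).

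Suppose now that $H$ has a component $H_0$. By \eqref{eq:KZ}, Lemma \ref{lem:Pn} applies to $H_0$ with $G=(B-H_0)+n(H-H_0)$. It shows that $Z\cong\bP^n$ and that $B=H_0$ is a hyperplane. This is case (2).
\end{proof}

\section{The singular case}\label{sec:klt}

A normal quasi-projective variety $X$ is \emph{of klt type} if $(X,\Delta)$ is klt for some effective $\mathbb{Q}$-divisor $\Delta$. A bundle of rank $n$ on a manifold $M$ is \emph{projectively flat} if its projectivization comes from a representation of $\pi_1(M)$ in $\mathrm{PGL}_n(\bC)$. This group is the automorphism group of the algebra $\mathrm{M}_n(\bC)$, so the endomorphism bundle then has a multiplicative flat connection.

\begin{thm}[{\cite[Theorem 7.1]{Dru21}}]\label{thm:klt}
Let $X$ be a projective variety of klt type of dimension $n\ge2$, and let $D$ be a reduced divisor such that $(X,D)$ is log smooth near $D$. Assume that $T_X(-\log D)$ is slope semistable for some ample divisor and is projectively flat on $X_\reg$. Then the conclusion of Theorem \ref{thm:intro} holds, with ``quasi-\'etale'' in place of ``\'etale''.
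\end{thm}

We use the following general results on a variety $X$ of klt type.

\begin{fact}[{\cite[Theorem 1.14 and Corollary 1.16]{GKP16}}]\label{fact:gkp}
There is a finite quasi-\'etale cover $X'\to X$ such that every flat bundle on $X'_\reg$ extends to a flat bundle on $X'$. If $T_{X_\reg}$ is flat, then $X$ has quotient singularities.
\end{fact}

\begin{fact}\label{fact:gkpt}
If $X$ is projective, a flat bundle on $X$ which is semistable for some ample divisor is numerically flat. Indeed, its pull-back to a resolution has vanishing Chern classes and is semistable for an ample divisor \cite[Theorem 3.9]{GKPT}, and is therefore numerically flat \cite[Theorem IV.4.1]{Nak}.
\end{fact}

\begin{fact}[{\cite[Theorem 1.4]{GKKP}}]\label{fact:gkkp}
Every regular differential form on $X_\reg$ extends to a regular form on a log resolution of $X$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:klt}]
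Set $\sT:=T_X(-\log D)$ and $\sA:=\End\sT$. Both sheaves are reflexive.

\medskip\noindent\emph{Step 1. We may assume that $\sA$ is locally free and numerically flat.}
Replace $X$ by the cover $X'$ of Fact \ref{fact:gkp}, and $D$ by its preimage. The cover is of klt type, and it is \'etale near $D$ by purity. The sheaf $\sT$ remains semistable, and hence $\sA$ is semistable \cite[Lemma 3.2.2 and Theorem 3.1.4]{HL}. The multiplicative flat connection on $\sA$ pulls back, and it extends to the whole smooth locus by Hartogs' theorem. So the reflexive sheaf $\sA$ agrees on $X_\reg$, and hence everywhere, with a flat bundle on $X$. It is numerically flat by Fact \ref{fact:gkpt}.

\medskip\noindent\emph{Step 2. The singular points of $X$ are of type $\frac1r(1,\dots,1)$.}
Apply Lemma \ref{lem:connection} to $M=X_\reg$. The curvature form $\Theta$ is a global section of the reflexive hull of $\Omega^2_X$, so it is algebraic by GAGA. It extends to a resolution by Fact \ref{fact:gkkp}, and so it vanishes by Lemma \ref{lem:exact}. Thus the tangent bundle of $X_\reg\setminus D$ is flat, and $X\setminus D$ has quotient singularities by Fact \ref{fact:gkp}.

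Write a singular germ as $\bC^n/G$, where $G\subset\mathrm{GL}_n(\bC)$ is finite and contains no pseudo-reflection. The quotient map $q$ is \'etale in codimension one, and $\sA$ is locally free. So $q^*\sA\cong\End T_{\bC^n}$, equivariantly. The group $G$ acts trivially on the fibre of $q^*\sA$ at the origin, and it acts by conjugation on the fibre $\mathrm{M}_n(\bC)$ of $\End T_{\bC^n}$. Hence $G$ consists of homotheties. In particular, $X$ has finitely many singular points. (Results of this kind appear in \cite[Proposition 4.1]{GKP21} and \cite[Theorem 1.2]{Dru26}.)

\medskip\noindent\emph{Step 3. Conclusion.}
Let $\pi\colon\wt X\to X$ be the blow-up of the singular points, with exceptional divisor $P$, and set $\wt D:=\pi^{-1}(D)+P$. By Lemma \ref{lem:blowup}, the pair $(\wt X,\wt D)$ is as in Setup \ref{setup}, and $P\subset E^-$. Theorem \ref{thm:main} provides $\wt\gamma\colon\wt Y\to\wt X$ and $\wt\beta\colon\wt Y\to Z$, with boundary $B\subset Z$, such that $\wt\gamma^{-1}(P)\subset\Exc\wt\beta$.

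Factor $\wt\beta$ as $\wt Y\to Y\xrightarrow{\ \beta\ }Z$, where the first map blows down exactly the components of $\wt\gamma^{-1}(P)$. The morphism $\pi\circ\wt\gamma$ is constant on these components, so it descends to a morphism $\gamma\colon Y\to X$. This morphism has finite fibres, hence is finite, and $\gamma^{-1}(D)=\beta^{-1}(B)\sqcup\Exc\beta$. Outside the finite set $\gamma^{-1}(X\setminus X_\reg)$ it coincides with $\wt\gamma$. Since $n\ge2$, assertion (1) or (2) for $\wt\gamma$ gives the same assertion for $\gamma$, with ``quasi-\'etale'' in place of ``\'etale''.
\end{proof}

\end{document}
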